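\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\End}{\operatorname{End}}

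\title[Pre-Nichols algebras of invertible dimension]
{Pre-Nichols algebras of invertible dimension and quantum Serre relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a finite-dimensional pre-Nichols algebra $R$
over a finite group $G$ is a Nichols algebra, provided that $G$ is abelian
or has odd order and the characteristic divides neither $|G|$ nor $\dim R$.
Xiong obtained this outside a further finite set of primes. Reflections
reduce the abelian case to the quantum Serre relations, which we deduce from
a braid identity and a pair of odd derivations. The proof uses no
classification or presentation of Nichols algebras, and it includes
characteristic zero.

It follows that a pointed Hopf algebra over such a group, of finite dimension
prime to the characteristic, is generated by the first term of its coradical
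filtration. For abelian groups of odd order we also recover Xiong's theorem
on cocycle deformations in large characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Andruskiewitsch and Schneider conjectured that group-like and skew-primitive
elements generate every finite-dimensional pointed Hopf algebra in
characteristic zero \cite[Conjecture~5.7]{AS}. For an abelian group of
group-like elements this is a theorem of Angiono \cite{Angiono}, and in odd
dimension it is due to Andruskiewitsch, Heckenberger and Vendramin \cite{AHV}.
Xiong has recently proposed a proof of the whole conjecture \cite{XiongAS}.
That preprint is stated in characteristic zero; we have not been able to
consult its full text, and we do not use it.

Throughout, $\kk$ is an algebraically closed field. By duality, the
generation problem is a question about pre-Nichols algebras, that is, graded
braided Hopf algebras $R$ with
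\[
T(V)\twoheadrightarrow R\twoheadrightarrow\B(V),
\qquad V\in{}_{\kk G}^{\kk G}\YD,
\]
where $\B(V)$ is the Nichols algebra. One asks whether $\dim R<\infty$
forces $R=\B(V)$. In characteristic $p>0$ it does not: if the braiding of
$\kk x$ is a root of unity of order $N>1$, then $\kk[x]/(x^{Np})$ is a
counterexample. We therefore say that $R$ has \emph{invertible dimension} if
$\dim R$ is finite and nonzero in $\kk$.

For a finite abelian group $G$ and a bound $d$ on $\dim V$, Xiong proved
that invertible dimension forces $R=\B(V)$ when $p$ lies outside a finite set
$S(G,d)$ containing the prime divisors of $|G|$ \cite[Theorem~1.1]{Xiong}.
That proof checks each family of relations in Angiono's presentation against
the classification of arithmetic root systems. It then passes to
characteristic $p$ through integral forms and torsion in Hochschild
cohomology. We prove a stronger statement without these tools.

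\begin{theorem}\label{thm:abelian}
Let $G$ be a finite abelian group whose order is nonzero in $\kk$, and let
$V\in{}_{\kk G}^{\kk G}\YD$. If a pre-Nichols algebra $R$ of $V$ has
invertible dimension, then $R=\B(V)$.
\end{theorem}

Thus $S(G,d)$ can be taken to consist of the prime divisors of $|G|$, for
every $d$. In characteristic zero the argument is a new proof of Angiono's
theorem. Theorem~\ref{thm:odd} gives the same conclusion for all groups of
odd order. This leads to the following result, which contains
\cite[Theorem~1.2]{Xiong} and removes the exceptional primes from its first
assertion.

\begin{theorem}\label{thm:pointed}
Let $H$ be a pointed Hopf algebra of invertible dimension. If $G(H)$ is
abelian or has odd order, then group-like and skew-primitive elements
generate $H$.

For each finite abelian group $G$ of odd order there is a finite set
$S_{\mathrm{def}}(G)$ of primes, depending only on $G$, with the following
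property. If moreover $G(H)\simeq G$ and
$\operatorname{char}\kk\notin S_{\mathrm{def}}(G)$, then
$H\simeq(\gr H)_\sigma$ for a Hopf $2$-cocycle $\sigma$.
\end{theorem}

The proof of Theorem~\ref{thm:abelian} has two steps. First, a pre-Nichols
algebra in which the quantum Serre relations hold can be reflected, and a
reflection merely translates its multigraded Hilbert series. If these
relations hold after every reflection, the top degree of $R$ can be computed
from the braiding matrix. It then equals the top degree of $\B(V)$, which
forces $R=\B(V)$.

Second, we establish the Serre relations. A nonzero Serre element would be an
additional primitive element. It would give a finite-dimensional Nichols
algebra $\B(L_1\oplus L_2)$ over $A=\C[x]/(x^N)$ and an exact sequence
\[
0\longrightarrow L_2\longrightarrow M\longrightarrow L_1\longrightarrow0,
\qquad M\text{ free over }A.
\]
Modulo free modules, $L_1$ is the shift $L_2[1]$. The tensor powers of
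$L_2\oplus L_2[1]$ carry two odd derivations whose anticommutator is the
degree. The top component of a finite-dimensional Nichols algebra has rank
one, and so has no room for such operators. Lemma~\ref{lem:odd-derivations}
makes this precise.

The reflections go back to Heckenberger \cite{Heck}. The plan of reflecting
a pre-Nichols algebra, so that only the Serre relations need checking, follows
the characteristic-zero treatment of Heckenberger and Schneider
\cite[Chapter~15]{HSbook}. Adjoining a relation as a new primitive element is
a device of Andruskiewitsch and Schneider \cite[Lemma~5.4]{AS10}. The Serre
relations in characteristic zero are known \cite[Proposition~4.1]{Angiono}.
The proofs in \cite{Angiono,HSbook} are case analyses resting on
classification results, and our contribution is the uniform argument that
replaces them. Its ingredients are classical: an identity for integrals as in
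\cite{LS}, Cartan's homotopy formula, and the ideal of tensor-nilpotent
morphisms \cite{AK}. The idea of changing characteristic through reflections,
and the separation of central from noncentral degrees for groups of odd
order, are taken from \cite{Xiong}. No result of that paper is assumed.

Apart from standard Hopf algebra theory, we quote three theorems and state
each where it is used. Theorem~\ref{thm:abelian} needs only the equivalence
between Yetter--Drinfeld modules over a braided Hopf algebra and over its dual
\cite{HS13,BLS}, applied to $\kk[x]/(x^N)$. For nonabelian groups we also need
the simplicity of the modules $(\ad M)^j(M')$ \cite{HS10}; this takes the
place of the rank-two classification \cite{HV} used in \cite{Xiong}. The
cocycle assertion alone relies, as it does in \cite{Xiong}, on the
characteristic-zero theorem of Angiono and Garc\'ia Iglesias \cite{AGI}, whose
proof does use the classification.

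Section~\ref{sec:primitive} records the consequences of invertible dimension
for primitive elements. Section~\ref{sec:reflections} computes top degrees by
reflections, and Section~\ref{sec:serre} proves the Serre relations and
Theorem~\ref{thm:abelian}. Groups of odd order are the subject of
Section~\ref{sec:odd}, and Theorem~\ref{thm:pointed} is proved in
Section~\ref{sec:pointed}.

\section{Primitive elements and dimensions}\label{sec:primitive}

Let $G$ be a finite group whose order is nonzero in $\kk$. The braiding of
${}_{\kk G}^{\kk G}\YD$ is $c(v\otimes w)=g\cdot w\otimes v$ for $v$ of group
degree $g$. We write $\Pp(R)$ for the space of primitive elements, and $R_W$
for the subalgebra generated by a subspace $W$. Our general references are
\cite{AS,HSbook}. In this section $R$ is a pre-Nichols algebra of invertible
dimension in ${}_{\kk G}^{\kk G}\YD$. The first lemma is a standard filtration
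argument; compare \cite[Lemma~2.1]{Xiong}.

\begin{lemma}\label{lem:divisibility}
Suppose that $W\subseteq\Pp(R)$ is a Yetter--Drinfeld module over a subgroup
$L\le G$, for the restricted action and grading. Then $R_W$ and $\B(W)$ have
invertible dimension.
\end{lemma}

\begin{proof}
By the Nichols--Zoeller theorem \cite{NZ}, the dimension of a
finite-dimensional Hopf algebra is divisible by that of every Hopf subalgebra
and every Hopf quotient. Here $R_W\#\kk L$ is a Hopf subalgebra of
$R\#\kk G$. Filter $R_W$ by the subspaces $\kk+W+\dots+W^j$. The associated
graded algebra is a pre-Nichols algebra of $W$, so $\B(W)\#\kk L$ is a
quotient of $(\gr R_W)\#\kk L$. Hence $\dim\B(W)$ divides $\dim R_W$, which
divides $|G|\dim R$.
\end{proof}

\begin{corollary}\label{cor:rank-one}
Let $0\ne x\in\Pp(R)$ have group degree $g$, with $g\cdot x=qx$. Then
$q\ne1$, and $x^N=0$ for $N=\ord(q)$.
\end{corollary}

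\begin{proof}
If $q=1$, then $\B(\kk x)$ is $\kk[x]$ in characteristic zero and
$\kk[x]/(x^p)$ in characteristic $p$. Both contradict
Lemma~\ref{lem:divisibility}. The element $x^N$ is primitive, has group degree
$g^N$, and is fixed by $g^N$. It therefore vanishes by the first assertion.
\end{proof}

\begin{lemma}\label{lem:top}
If $R$ and $\B(R(1))$ have the same top degree, then $R=\B(R(1))$.
\end{lemma}

\begin{proof}
If $a\in R$ satisfies $aR(1)=0$, then $a\sum_{g\in G}g$ is a right integral of
$R\#\kk G$. By uniqueness of integrals \cite{LS}, these elements $a$ form a
line, which must be the top component of $R$. The highest component of a
nonzero graded ideal consists of such elements. So a nonzero kernel of
$R\to\B(R(1))$ would contain the top component of $R$.
\end{proof}

\section{Reflections and top degrees}\label{sec:reflections}

Let $\Lambda=\Z^\theta$, and let $\chi:\Lambda\times\Lambda\to\kk^\times$ be a
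bicharacter whose values are roots of unity. Denote by $\mathcal C$ the
category of $\Lambda$-graded vector spaces with the braiding
\[
c(v\otimes w)=\chi(\deg v,\deg w)\,w\otimes v.
\]
The values of $\chi$ generate a finite group, whose order $e$ is nonzero in
$\kk$. Objects of $\mathcal C$ are Yetter--Drinfeld modules over
$\Lambda/e\Lambda$ with the same braiding, so Section~\ref{sec:primitive}
applies in $\mathcal C$. Put
$\Hilb_X=\sum_\gamma(\dim X_\gamma)t^\gamma$ and
$(k)_q=1+q+\dots+q^{k-1}$.

\subsection{Reflection of a pre-Nichols algebra}\label{sec:strings}

Let $R$ be a pre-Nichols algebra in $\mathcal C$, possibly of infinite
dimension. Fix a homogeneous basis of $R(1)$ and a member $x$ of it, of degree
$\alpha$. Assume that $q=\chi(\alpha,\alpha)$ has order $N>1$ and that
$x^N=0$. Sending the other basis vectors to zero projects $R$ onto its Hopf
subalgebra $A=\kk[x]/(x^N)$. Thus
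\[
R=K\#A,\qquad K=R^{\operatorname{co}A},
\]
where $K$ is a Hopf algebra in ${}_A^A\YD(\mathcal C)$ and $A$ acts on $K$ by
the braided adjoint action. An $A$-coaction has the form
\[
\delta(w)=\sum_{l=0}^{N-1}\frac{x^l}{(l)_q!}\otimes\partial^lw,
\]
so it is determined by one operator $\partial$ of degree $-\alpha$.

Let $v\ne x$ be a basis vector of degree $\beta$, and set
\[
\widetilde q=\chi(\alpha,\beta)\chi(\beta,\alpha),\qquad v_k=(\ad x)^k(v).
\]
Then $v_N=0$. For $k<N$, the usual coproduct formula for iterated commutators
\cite[Section~4.3]{HSbook} reads $\Delta(v_k)=v_k\otimes1+\delta(v_k)$, with
\begin{equation}\label{eq:string}
x\cdot v_k=v_{k+1},\qquad
\partial v_k=(k)_q\,(1-q^{k-1}\widetilde q\,)\,v_{k-1}.
\end{equation}
So the $v_k$ span a subobject $M_R(v)$ of primitive elements of $K$. These
subobjects generate $K$. Indeed, the subalgebra $K_0$ they generate is stable
under $\ad x$, so $K_0A$ is a subalgebra containing $R(1)$.

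Define $m(\alpha,\beta)\in\{0,\dots,N-1\}$ to be the integer $m$ with
$\widetilde q=q^{-m}$ if there is one, and $N-1$ otherwise. Write
$m=m(\alpha,\beta)$. By \eqref{eq:string}, the vectors $v_0,\dots,v_m$ are
nonzero and $v_{m+1}$ is primitive in $R$. The equation $v_{m+1}=0$ is the
\emph{quantum Serre relation}. It holds if $m=N-1$, and it always holds in a
Nichols algebra.

For an ordered basis $\bb=(\beta_1,\dots,\beta_\theta)$ of $\Lambda$, let
$V_\bb\in\mathcal C$ have a basis $x_1,\dots,x_\theta$ with
$\deg x_j=\beta_j$. If $\chi(\beta_i,\beta_i)\ne1$, define a new basis
$s_i\bb$ by
\[
\beta_i\longmapsto-\beta_i,\qquad
\beta_j\longmapsto\beta_j+m_{ij}\beta_i\quad(j\ne i),
\qquad m_{ij}=m(\beta_i,\beta_j).
\]
This preserves $q$ and replaces $\widetilde q$ by
$\widetilde q^{\,-1}q^{-2m_{ij}}$. Hence it preserves $m_{ij}$, and
$s_is_i\bb=\bb$.

\begin{lemma}\label{lem:reflection}
Let $R$ be a pre-Nichols algebra of $V_\bb$ in $\mathcal C$. Suppose that
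$\chi(\beta_i,\beta_i)$ has order $N>1$, and that
\[
x_i^N=0,\qquad(\ad x_i)^{m_{ij}+1}(x_j)=0\quad(j\ne i)
\]
in $R$. Then $V_{s_i\bb}$ has a pre-Nichols algebra $R'$ in $\mathcal C$ with
\begin{equation}\label{eq:translation}
\Hilb_{R'}=t^{-(N-1)\beta_i}\Hilb_R.
\end{equation}
If $R=\B(V_\bb)$, then $R'=\B(V_{s_i\bb})$.
\end{lemma}

\begin{proof}
Take $x=x_i$ above. The dual of $A$ is $A'=\kk[x']/(x'^N)$, with
$\deg x'=-\beta_i$. By \cite[Theorem~7.1]{HS13} or \cite[Theorem~3.20]{BLS},
there is a braided monoidal isomorphism
\[
\Omega:{}_A^A\YD(\mathcal C)\longrightarrow{}_{A'}^{A'}\YD(\mathcal C)
\]
which leaves the underlying objects of $\mathcal C$ unchanged. It turns the
coaction into the action, and the action into the coaction, by means of the
pairing, antipodes and braidings. In our situation antipodes and braidings
contribute only nonzero scalars. So on each homogeneous component, $x'$ acts
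as a nonzero multiple of $\partial$, and the new operator $\partial'$ is a
nonzero multiple of the action of $x$.

Set $R'=\Omega(K)\#A'$. Then \eqref{eq:translation} holds, because
$\Hilb_{A'}=t^{-(N-1)\beta_i}\Hilb_A$. Since $\Omega$ is a monoidal
isomorphism, the subobjects $\Omega(M_R(x_j))$ are primitive in $\Omega(K)$
and generate it. The nonzero vector $x_j'=(\ad x)^{m_{ij}}(x_j)$ is killed by
$x$, hence by $\partial'$, so it is primitive in $R'$. By \eqref{eq:string} it
generates $\Omega(M_R(x_j))$ under the action of $x'$. Thus $R'$ is generated
by the nonzero primitive elements $x'$ and $x_j'$, whose degrees form the
basis $s_i\bb$. In other words, it is a pre-Nichols algebra of $V_{s_i\bb}$.

For $R=\B(V_\bb)$ we obtain
$\Hilb_{\B(V_{s_i\bb})}\le t^{-(N-1)\beta_i}\Hilb_{\B(V_\bb)}$
coefficientwise. Exchanging $\bb$ and $s_i\bb$ gives the opposite inequality,
and the last assertion follows.
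\end{proof}

\subsection{A formula for the top degree}

Let $|\gamma|$ be the sum of the coordinates of $\gamma\in\Lambda$. For a
pre-Nichols algebra $R$ of $V_\bb$, put
\[
\tp R=\sup\{|\gamma|:R_\gamma\ne0\}\ge0.
\]
This is zero exactly when $|\beta_j|\le0$ for all $j$. When $\bb$ is the
standard basis we write $V=V_\bb$; then $\tp R$ is the usual top degree.
Equation~\eqref{eq:translation} gives
\begin{equation}\label{eq:top-drop}
\dim R'=\dim R,\qquad\tp R'=\tp R-(N-1)|\beta_i|.
\end{equation}

Consider the following procedure, starting from the standard basis. If all
$|\beta_j|\le0$, it \emph{terminates}. Otherwise let $i$ be least with
$|\beta_i|>0$. If $\chi(\beta_i,\beta_i)=1$, it \emph{fails}. If
$\chi(\beta_i,\beta_i)$ has order $N>1$, record the number $(N-1)|\beta_i|$,
replace $\bb$ by $s_i\bb$, and repeat. Let $\tau(V)$ be the sum of the
recorded numbers if the procedure terminates, and $\infty$ if it fails or runs
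forever.

This defines $\tau$ for any braiding matrix of roots of unity. It depends only
on the multiplicative relations among the entries, and not on the field. The
next result therefore lets us change the characteristic; compare
\cite[Proposition~4.3]{Xiong}.

\begin{proposition}\label{prop:tau}
If $\tau(V)<\infty$, then $\B(V)$ is finite-dimensional with top degree
$\tau(V)$. If $\B(V)$ has invertible dimension, then $\tau(V)<\infty$.
\end{proposition}

\begin{proof}
Equation~\eqref{eq:top-drop} applies to $\B(V_\bb)$ at each step. If the
procedure terminates, the last algebra has $\tp=0$, so $\tp\B(V)=\tau(V)$.
If $\B(V)$ has invertible dimension, so does each $\B(V_\bb)$ reached. By
Corollary~\ref{cor:rank-one} the procedure never fails. It terminates because
the nonnegative integer $\tp\B(V_\bb)$ decreases at each step.
\end{proof}

\section{Quantum Serre relations}\label{sec:serre}

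\subsection{Odd derivations}

Let $\Sy_n$ be the quantum symmetrizer, that is, the sum in the group ring of
the braid group $\mathbb B_n$ of the positive lifts of all permutations. On
the tensor Hopf algebra of a braided object, the components $\Delta_{a,b}$ of
the coproduct and the components $S_n$ of the antipode are also given by
elements of braid group rings. We have
\begin{equation}\label{eq:factorization}
\Sy_{a+b}=(\Sy_a\otimes\Sy_b)\Delta_{a,b}.
\end{equation}
Using cosets on the other side shows that $\Sy_{a+b}$ is also a left multiple
of $\Sy_a\otimes\id$.

The antipode axiom gives
$\Delta(u)(w\otimes1)=\Delta(uw_{(1)})(1\otimes Sw_{(2)})$ in any braided Hopf
algebra. Take $u$ and $w$ of tensor degree $n$, and compare the components of
bidegree $(n,n)$. The result is
\begin{equation}\label{eq:braid-identity}
c_{n,n}=\sum_{j=0}^n(\Delta_{n,j}\otimes S_{n-j})
(\id^{\otimes n}\otimes\Delta_{j,n-j}),
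\end{equation}
where $c_{n,n}$ braids the first $n$ factors past the last $n$. For $n=1$ this
says $c=-1+(1+c)$.

Let $\Sigma$ be the complex super vector space with an even basis vector $e_0$
and an odd basis vector $e_1$. Braids act on $\Sigma^{\otimes n}$ by
permutations, with the Koszul signs. If $X$ is an object of a $\C$-linear
additive braided monoidal category, the diagonal action is a homomorphism
\[
\rho_n:\C\mathbb B_n\longrightarrow
\End(X^{\otimes n})\otimes\End_\C(\Sigma^{\otimes n}).
\]
We regard its values as matrices with entries in $\End(X^{\otimes n})$.

\begin{lemma}\label{lem:odd-derivations}
If $\rho_n(\Sy_n)=0$ for all large $n$, then $X^{\otimes k}=0$ for some
$k\ge1$.
\end{lemma}

\begin{proof}
The morphisms $f$ with $f^{\otimes k}=0$ for some $k$ form a tensor ideal,
because the braiding can reorder the factors in any tensor product of
morphisms. Pass to the quotient by this ideal. There $f\otimes f=0$ implies
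$f=0$, and we must show that $X=0$.

Suppose $X\ne0$, and let $n\ge1$ be maximal with $\rho_n(\Sy_n)\ne0$. We
compute in the target of $\rho_{2n}$ and omit $\rho_{2n}$ from the notation.
The element $P=\Sy_n\otimes\Sy_n$ is nonzero, since $f\otimes f$ is one of its
entries for every entry $f$ of $\rho_n(\Sy_n)$. Multiply
\eqref{eq:braid-identity} by $P$ on the left. As $P$ is a left multiple of
$\Sy_n\otimes\Sy_j\otimes\id$, equation~\eqref{eq:factorization} shows that
the $j$th term has the factor $\Sy_{n+j}\otimes\id$. Only $j=0$ survives, so
\begin{equation}\label{eq:rank-one-top}
P\,c_{n,n}=P\,(\id\otimes S_n).
\end{equation}

Define odd operators on $\Sigma$ by $de_0=e_1$, $\iota e_1=e_0$ and
$de_1=\iota e_0=0$. Let $d^{(a)}$ and $\iota^{(a)}$ be their actions on the
$a$th factor of $\Sigma^{\otimes2n}$, with the Koszul signs. Then
$d^{(a)}\iota^{(b)}+\iota^{(b)}d^{(a)}=\delta_{ab}$, and conjugation by a braid
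permutes the upper indices. Put
\[
d_1=\sum_{a\le n}d^{(a)},\qquad d_2=\sum_{a>n}d^{(a)},\qquad
\iota_1=\sum_{a\le n}\iota^{(a)}.
\]
These operators commute with $\mathbb B_n\times\mathbb B_n$, hence with $P$
and $\id\otimes S_n$. They satisfy
\[
c_{n,n}d_1=d_2c_{n,n},\qquad d_1\iota_1+\iota_1d_1=n,\qquad
d_2\iota_1+\iota_1d_2=0.
\]
By \eqref{eq:rank-one-top}, $d_1$ commutes with $Pc_{n,n}$. Thus
$d_1Pc_{n,n}=Pc_{n,n}d_1=d_2Pc_{n,n}$, and so $d_1P=d_2P$. It follows that
\[
nP=(d_1\iota_1+\iota_1d_1)P=(d_2\iota_1+\iota_1d_2)P=0,
\]
a contradiction.
\end{proof}

\subsection{Rigidity over abelian groups}

We return to the category $\mathcal C$ over $\kk$.

\begin{proposition}\label{prop:serre}
In the situation of Section~\ref{sec:strings}, suppose that $R$ has invertible
dimension. Then $(\ad x)^{m+1}(v)=0$, where $m=m(\alpha,\beta)$.
\end{proposition}

\begin{proof}
Suppose that the primitive element $v_{m+1}$ is nonzero. Then $m\le N-2$ and
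$\widetilde q=q^{-m}$. Let $W\in\mathcal C$ have a basis $x,v,y$ of degrees
\[
\alpha,\qquad\beta,\qquad\beta+(m+1)\alpha.
\]
It embeds in $\Pp(R)$ with $y\mapsto v_{m+1}$. Lemma~\ref{lem:divisibility} and
Proposition~\ref{prop:tau}, applied to the braiding matrix of $W$, give
$\tau(W)<\infty$. Embed the cyclic group generated by the values of $\chi$ in
$\C^\times$. This does not change $\tau(W)$. By Proposition~\ref{prop:tau} we
may therefore forget $R$ and assume only that
\[
\kk=\C,\qquad\dim\B(W)<\infty.
\]

Let $\mathcal D$ be the category of finite-dimensional objects of
${}_A^A\YD(\mathcal C)$. Write $\B(W)=K\#A$, and put
\[
L_1=M_{\B(W)}(v),\qquad L_2=M_{\B(W)}(y).
\]
The parameter $\widetilde q$ for $y$ is $q^{m+2}$, so $\dim L_1=m+1$ and
$\dim L_2=N-m-1$. The number of letters $v$ and $y$ grades $K$ as a connected
Hopf algebra in $\mathcal D$, with $K(1)=L_1\oplus L_2$. The action of $\Sy_n$
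on $K(1)^{\otimes n}$ is multiplication into $K(n)$ followed by a component of
the iterated coproduct. Hence
\begin{equation}\label{eq:vanishing}
\Sy_n=0\quad\text{on }(L_1\oplus L_2)^{\otimes n}\quad\text{for all large }n.
\end{equation}

Now let $F=T(\C x\oplus\C v)/(x^N)$ and $M=M_F(v)$. In $F$, the element $v_k$
contains the word $x^kv$ with coefficient one for $k<N$. So $M$ is free of rank
one over $A$. There is an exact sequence in $\mathcal D$
\begin{equation}\label{eq:extension}
0\longrightarrow L_2\longrightarrow M\longrightarrow L_1\longrightarrow0,
\end{equation}
whose maps are $y_k\mapsto v_{m+1+k}$ and $v_k\mapsto v_k$. Indeed, by
\eqref{eq:string}, the coefficients in $\partial y_k$ and in
$\partial v_{m+1+k}$ both equal $(1-q^k)(1-q^{m+1+k})/(1-q)$.

The tensor product of $\mathcal D$ is exact, so the bounded derived category
$D^b(\mathcal D)$ is braided, with the Koszul sign rule. Consider the complexes
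that are perfect over $A$, that is, quasi-isomorphic as complexes of graded
$A$-modules to bounded complexes of free modules of finite rank. They form a
thick subcategory. It is a tensor ideal, since the tensor product of a free
$A$-module with any $A$-module is free. The Verdier quotient $\mathcal Q$ by
this ideal is therefore a braided monoidal category. Its zero objects are
exactly the perfect complexes.

In $\mathcal Q$ we have $M=0$, so \eqref{eq:extension} gives
$L_1\simeq L_2[1]$. By naturality of the braiding, \eqref{eq:vanishing} holds
in $\mathcal Q$ for
\[
L_2\oplus L_2[1]=L_2\otimes(\C\oplus\C[1]).
\]
The complex $\C\oplus\C[1]$ has the braiding of $\Sigma$. Thus the components
of $\Sy_n$ between the summands of $(L_2\oplus L_2[1])^{\otimes n}$ are shifts
of the entries of $\rho_n(\Sy_n)$ for $X=L_2$. These entries vanish in
$\mathcal Q$ for large $n$. By Lemma~\ref{lem:odd-derivations}, some
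$L_2^{\otimes k}$ is zero in $\mathcal Q$, hence perfect over $A$.

Taking Euler characteristics, we find that $\Hilb_A=(N)_{t^\alpha}$ divides
the $k$th power of
\[
\Hilb_{L_2}=t^{\beta+(m+1)\alpha}\,(N-m-1)_{t^\alpha}.
\]
Evaluate at $t^\gamma=\chi(\alpha,\gamma)$. Since $(N)_q=0$ and
$(N-m-1)_q\ne0$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
The module $V$ is a direct sum of Yetter--Drinfeld lines
$\kk x_1,\dots,\kk x_\theta$, and its braiding matrix consists of roots of
unity. This matrix defines $\chi$ and identifies $V$ with $V_\bb$ for the
standard basis. Order $\Lambda$ lexicographically, and filter each $R(n)$ by
the multidegrees of monomials. The structure maps of $T(V)$ are
$\Lambda$-homogeneous, so the associated graded algebra is a pre-Nichols
algebra of $V$ in $\mathcal C$, of the same dimension as $R$. It suffices to
prove $\dim R=\dim\B(V)$, so we may assume that $R$ lies in $\mathcal C$.

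By Lemma~\ref{lem:divisibility} and Proposition~\ref{prop:tau}, the procedure
defining $\tau(V)$ terminates, and $\tp\B(V)=\tau(V)$. Reflect $R$ along the
same procedure. At every step the current algebra has the invertible dimension
$\dim R$, so Corollary~\ref{cor:rank-one} and Proposition~\ref{prop:serre}
supply the hypotheses of Lemma~\ref{lem:reflection}. The last algebra has
$\tp=0$, and \eqref{eq:top-drop} gives $\tp R=\tau(V)$. Now
Lemma~\ref{lem:top} gives $R=\B(V)$.
\end{proof}

\section{Rigidity over groups of odd order}\label{sec:odd}

We begin with Gra\~na's multiplicity bound \cite[Proposition~3.2]{Grana}, in a
form valid in all characteristics.

\begin{lemma}\label{lem:multiplicity}
Let the braiding of $W$ be $s$ times the flip, where $s$ is a root of unity of
odd order $N$. If $\B(W)$ has invertible dimension, then $\dim W\le2$.
\end{lemma}

\begin{proof}
Suppose not. By Section~\ref{sec:primitive}, we have $N\ge3$ and may assume
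$\dim W=3$. Here $\chi(\alpha,\beta)=s^{|\alpha||\beta|}$. The standard basis
satisfies
\[
|\beta_1|\equiv|\beta_2|\equiv|\beta_3|\equiv\pm1\pmod N.
\]
For such a basis every $m_{ij}$ equals $N-2$. A step of the procedure therefore
preserves this condition and adds $2(N-3)|\beta_i|\ge0$ to $\sum_j|\beta_j|$.
The sum stays positive, so $\tau(W)=\infty$, contrary to
Proposition~\ref{prop:tau}.
\end{proof}

For the rest of this section, $G$ is a finite group whose order is odd and
nonzero in $\kk$. The category ${}_{\kk G}^{\kk G}\YD$ is then semisimple.
Write $\supp X=\{g:X_g\ne0\}$, and let $c^2$ denote the double braiding.

We use the following theorem of Heckenberger and Schneider
\cite[Theorems~7.2 and~7.3]{HS10}. If $M$ and $M'$ are simple and
$\B(M\oplus M')$ is finite-dimensional, then its submodules $(\ad M)^j(M')$ are
simple or zero. For $j=1$ and $j=2$, by \cite[Proposition~6.5]{HS10}, these
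submodules are isomorphic to
\begin{gather}
(1-c^2)(M\otimes M'),\label{eq:ad-one}\\
(1+c_{12})(1-c_{23}^2c_{12})(1-c_{23}^2)(M\otimes M\otimes M').
\label{eq:ad-two}
\end{gather}
Part (1) of the next lemma is the odd-order case of a criterion in
\cite[Section~8]{HS10}.

\begin{lemma}\label{lem:pairs}
Let $M$ and $M'$ be simple, and let $\B(M\oplus M')$ have invertible dimension.
\begin{enumerate}
\item Every element of $\supp M$ commutes with every element of $\supp M'$.
\item If $\supp M'\subseteq Z(G)$, then $\dim M'=1$. If in addition $\supp M$
contains two noncommuting elements, then $c^2=\id$ on $M\otimes M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that an operator permutes the summands of a direct sum of nonzero
spaces and satisfies a polynomial of degree $r$. Then each orbit has at most
$r$ members. We use this observation twice.

(1) By Schur's lemma, $c^2$ is a scalar on \eqref{eq:ad-one}, so it satisfies
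a quadratic polynomial on $M\otimes M'$. It permutes the spaces
$M_g\otimes M'_h$, conjugating the pair $(g,h)$ by $gh$. The orbits have odd
length at most two. Hence $gh$ commutes with $g$, and so does $h$.

(2) The module $M'$ is an irreducible representation of $G$ placed in one
central degree $z$. Its braiding is the flip multiplied by the scalar through
which $z$ acts. Lemmas~\ref{lem:divisibility} and~\ref{lem:multiplicity} give
$\dim M'\le2$. This dimension divides $|G|$, so it is one.

The element $z$ acts on $M$ by a scalar, and all elements of the conjugacy
class $\supp M$ act on $M'$ by the same scalar. So $c^2$ is a scalar $\lambda$
on $M\otimes M'$. Suppose $\lambda\ne1$. By \eqref{eq:ad-two}, the module
$(1+c)(1-\lambda c)(M\otimes M)$ is simple or zero. Thus $c$ satisfies a cubic
polynomial on $M\otimes M$. It permutes the spaces $M_g\otimes M_h$ by
$(g,h)\mapsto(ghg^{-1},g)$, and the orbits have length at most three. Length
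one or two means $gh=hg$. Length three means $ghg=hgh$ with $g\ne h$. In that
case conjugation by $ghg$ interchanges $g$ and $h$, which is impossible for an
element of odd order. Hence the elements of $\supp M$ commute.
\end{proof}

\begin{theorem}\label{thm:odd}
Let $G$ be a finite group whose order is odd and nonzero in $\kk$, and let
$V\in{}_{\kk G}^{\kk G}\YD$. If a pre-Nichols algebra $R$ of $V$ has invertible
dimension, then $R=\B(V)$.
\end{theorem}

\begin{proof}
We may assume that $\supp V$ generates $G$. Write $V=U\oplus D$, where $D$ is
the sum of the components of central degree and $U$ is the sum of the others.
Lemma~\ref{lem:divisibility} and Theorem~\ref{thm:abelian}, applied over
$Z(G)$, give $R_D=\B(D)$.

By Lemma~\ref{lem:divisibility}, we can apply Lemma~\ref{lem:pairs} to any two
distinct simple submodules of $\Pp(R)$. Part (1) has two consequences. Every
submodule of $\Pp(R)\cap R(n)$ with $n\ge2$ has central support. Also, the
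support of each simple summand of $U$ contains two noncommuting elements, since
it is not central but commutes with the supports of the other summands of $V$.
Part (2) now gives
\begin{equation}\label{eq:transparent}
c^2=\id\text{ on }U\otimes E
\quad\text{for every submodule }E\subseteq\Pp(R)\text{ with central support}.
\end{equation}

Suppose that $R_U\to\B(U)$ is not injective, and let $n\ge2$ be the least
degree in which it has a kernel. That component of the kernel is primitive,
because the map is injective in lower degrees. A simple submodule $E$ of it has
central support, so it is a line. By \eqref{eq:transparent}, the double
braiding of $E$ with $U^{\otimes n}$ is trivial. Since $E$ is a subquotient of
$U^{\otimes n}$, the scalar $c_{E,E}$ has square one. It has odd order, so it
equals one, contrary to Corollary~\ref{cor:rank-one}. Hence $R_U=\B(U)$.

By \eqref{eq:transparent} with $E=D$, the braided commutators of $U$ with $D$
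are primitive. They span a submodule of $R(2)$ whose degrees are all
noncentral, so they vanish. Therefore $R=R_UR_D$, and
\[
\dim R\le\dim\B(U)\dim\B(D)\le\dim\B(V).
\]
The last inequality holds because $\B(U)$ lies in the coinvariants of the
projection $\B(V)\to\B(D)$. Thus $R=\B(V)$.
\end{proof}

\section{Applications to pointed Hopf algebras}\label{sec:pointed}

Let $H$ be a pointed Hopf algebra of invertible dimension, and put $G=G(H)$.
For the coradical filtration, $\gr H\simeq Q\#\kk G$, where $Q$ is a connected
graded braided Hopf algebra with $\Pp(Q)=Q(1)$. Both $|G|$ and $\dim Q$ are
nonzero in $\kk$, since their product is $\dim H$. The graded dual $Q^*$ is a
pre-Nichols algebra, and it is a Nichols algebra if and only if $Q$ is one
\cite[Lemma~2.4]{AS}.

\begin{proof}[Proof of Theorem~\ref{thm:pointed}]
Theorem~\ref{thm:abelian} or Theorem~\ref{thm:odd}, applied to $Q^*$, gives
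$Q=\B(V)$ with $V=Q(1)$. So $\gr H$ is generated in degrees zero and one. By
induction along the coradical filtration, $H$ is generated by $H_1$, which is
spanned by group-like and skew-primitive elements.

Now fix an abelian group $G$ of odd order. It has $|G|^2$ simple
Yetter--Drinfeld modules, all of dimension one. By
Lemmas~\ref{lem:divisibility} and~\ref{lem:multiplicity}, each occurs at most
twice in $V$. There are thus finitely many possible braiding matrices, when
they are regarded as matrices over an abstract cyclic group of order $|G|$.
By Proposition~\ref{prop:tau}, such a matrix determines the top degree of
$\B(V)$. Hence $\dim H\le n(G)$ for an integer $n(G)$ independent of $\kk$.

What remains is the specialization argument of \cite[Appendix~B]{Xiong},
expressed through the Lefschetz principle. For fixed $n$, consider the
assertion that every $n$-dimensional pointed Hopf algebra $H$ with $G(H)$
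abelian is isomorphic to $(\gr H)_\sigma$ for some Hopf $2$-cocycle $\sigma$.
Over algebraically closed fields of characteristic zero, this is the theorem
of Angiono and Garc\'ia Iglesias \cite[Corollary~1.2]{AGI}.

The assertion is a first-order sentence in the language of fields. To see
this, fix one of the finitely many sequences $1\le r_0\le\dots\le r_n=n$, and
let $H_j$ be spanned by the first $r_j$ basis vectors of $H=\kk^n$. Consider
the structure constants of Hopf algebras for which the first $r_0$ basis
vectors are commuting group-like elements and
\[
H_{j+1}=\Delta^{-1}(H_0\otimes H+H\otimes H_j)\qquad(0\le j<n).
\]
These first-order conditions describe exactly the Hopf algebras in question,
in bases adapted to their coradical filtrations. The structure constants of
$\gr H$ are obtained by replacing a prescribed set of them by zero. The
existence of $\sigma$, its convolution inverse, and an isomorphism is then the
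solvability of finitely many polynomial equations.

A first-order sentence that holds in algebraically closed fields of
characteristic zero holds in all algebraically closed fields outside finitely
many characteristics \cite[Section~2.2]{Marker}. Take $S_{\mathrm{def}}(G)$ to
be the union of these finite sets for $n\le n(G)$.
\end{proof}

\end{document}
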